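\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\fK}{\Bbbk}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ot}{\otimes}
\newcommand{\tri}{\triangleright}
\newcommand{\gen}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Left coideal subalgebras of Nichols algebras]{Left coideal subalgebras of Nichols algebras of arbitrary Yetter-Drinfeld modules over groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

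\begin{abstract}
We classify the Yetter-Drinfeld modules over groups for which every left coideal subalgebra of the Nichols algebra, graded by $\mathbb{N}_0$ and by the group, is generated in degree one. No assumption is made on the dimension of the module or of its homogeneous components. The classification is complete over every field of characteristic $0$ or $2$, and in all but finitely many odd characteristics. In the remaining characteristics at most four explicit braided vector spaces are left undecided.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a Yetter-Drinfeld module over a group $G$. Every $G$-graded subspace of $V$ generates a left coideal subalgebra of the Nichols algebra $\B(V)$. We say that $V$ has \textbf{property (P)} if there are no other left coideal subalgebras in the category of $\mathbb{N}_0$-graded $\fK G$-comodules. For Fomin-Kirillov algebras, the subalgebras generated by graded subspaces were studied by Blasiak, Liu and M\'esz\'aros \cite{BLM}. Heckenberger and Sch\"afer \cite[Theorem~8.8, Corollary~8.10]{HS} classified the modules with property (P) under three assumptions: the field is algebraically closed of characteristic $0$, $\dim V<\infty$, and $\dim V_g\le1$ for all $g\in G$. We know of no later improvement of their result.

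We remove both assumptions on dimensions and work over an arbitrary field (see Theorem~\ref{thm:main}). Components $V_g$ of dimension greater than one occur only for $g$ central in the group generated by the support. They contribute symmetric and exterior algebras (truncated in positive characteristic), a family of quantum planes, and the Jordan plane in characteristic different from $2$. In characteristic $2$ the $36$-dimensional Nichols algebra of \cite{GHV} joins the list. All examples of \cite{HS} keep property (P) in every characteristic.

In odd characteristic we fall short of a complete answer. One two-cocycle on the tetrahedron rack and three on the cube rack are excluded only outside a finite set of primes, which we do not determine.

Several steps in \cite{HS} rest on Gr\"obner basis computations in characteristic $0$, and these do not carry over to a given prime. We replace the computed dimensions of subalgebras by a criterion on top degrees, which we check by hand. For the transpositions of $\mathbb{S}_6$ we give an explicit extension with twelve terms that works over every field. The only computer results we quote are the known Hilbert series in Section~\ref{se:groups} and the extensions from \cite{HS} for the four two-cocycles just mentioned.

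Section~\ref{se:lcsa} contains the general tools. In Section~\ref{se:groups} we reduce the problem to connected supports and settle supports with one element. Section~\ref{se:ext} treats extensions in degrees three and four. Sections~\ref{se:transp}--\ref{se:cube} deal with transpositions, the tetrahedron and the cube. In Section~\ref{se:main} we show that no other rack occurs and prove the main theorem. The elements used in Proposition~\ref{pr:deg2} and in Section~\ref{se:ext}, and the strategy of Proposition~\ref{pr:racks}, are due to Heckenberger and Sch\"afer. We give proofs because we need these results for arbitrary fields and possibly infinite racks.

\section{Preliminaries}

Our reference for Nichols algebras is \cite{book}. Let $\fK$ be a field, $G$ a group and $V=\bigoplus_{g\in G}V_g$ a Yetter-Drinfeld module over $\fK G$. Its braiding is $c(v\ot w)=gw\ot v$ for $v\in V_g$. We have $\B(V)(n)=V^{\ot n}/\ker S_n$, where $S_n$ is the braided symmetrizer. We write $x\tri y=xyx^{-1}$ and $(n)_s=1+s+\dots+s^{n-1}$. The subalgebra generated by $W$ is $\gen W$, and $H_C$ is the Hilbert series of $C$ in the variable $s$.

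For $f\in(V_g)^*$, extended by zero to $V$, let
\[\partial_f=(\id\ot f)\Delta_{n-1,1},\qquad D_f=(f\ot\id)\Delta_{1,n-1}\]
on $\B(V)(n)$. An element of positive degree is zero if it is killed by all $\partial_f$, or by all $D_f$. For $u,v\in\B(V)$ and $v_i\in V_{g_i}$ one has
\begin{align}
\partial_f(uv)&=u\,\partial_f(v)+\partial_f(u)\,(gv),\label{eq:right}\\
\Delta_{1,n-1}(v_1\cdots v_n)&=\sum_{i=1}^n g_1\cdots g_{i-1}v_i\ot v_1\cdots\widehat{v_i}\cdots v_n.\label{eq:left}
\end{align}
If $\dim V<\infty$, there is a non-degenerate graded pairing of $\B(V^*)$ with $\B(V)$ such that
\begin{equation}\label{eq:pair}
\langle ff',v\rangle=\langle f,v^{(2)}\rangle\langle f',v^{(1)}\rangle,\qquad
\langle f,vv'\rangle=\langle f^{(2)},v\rangle\langle f^{(1)},v'\rangle,
\end{equation}
see \cite[Corollary~7.2.8]{book}.

Suppose that $\dim V_x=1$ for all $x\in X=\supp V$. Then we use the letter $x$ also for a basis vector of $V_x$, and $g_x$ for the action of $x$ on $\B(V)$. Products in front of $\tri$ are taken in $G$. We identify $S\subseteq X$ with its span and put $S^c=X\setminus S$. The operators $\partial_y$ and $D_y$ belong to the dual basis.

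The \textbf{label} of the $i$-th letter of a word $x_1\cdots x_n$ is $x_1\cdots x_{i-1}\tri x_i$. By \eqref{eq:left}, $D_y$ deletes the letters with label $y$, one at a time and with non-zero coefficients. For $u$ of degree $n$, the scalar $D_{y_n}\cdots D_{y_1}u=\langle y_n^*\cdots y_1^*,u\rangle$ is the coefficient of $y_1\ot\dots\ot y_n$ in $S_n(u)$.

\section{Tools for left coideal subalgebras}\label{se:lcsa}

From now on, left coideal subalgebras are $\mathbb{N}_0$-graded and $G$-graded, and $W$ denotes a $G$-graded subspace of $V$. Let $K(W)$ be the common kernel of all $\partial_f$ with $f(W)=0$. By \eqref{eq:right} and coassociativity, $K(W)$ is a left coideal subalgebra with degree one part $W$. Every left coideal subalgebra $C$ with $C(1)=W$ satisfies $\gen W\subseteq C\subseteq K(W)$; compare \cite[Proposition~2.10]{HS}. Hence
\[\text{$V$ has property (P)}\quad\Longleftrightarrow\quad K(W)=\gen W\text{ for all }W.\]
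Both $K(W)$ and $\gen W$ commute with extension of the field. If a graded subspace $U\subseteq V$ is stable under the group generated by its support, then $\B(U)\subseteq\B(V)$, and property (P) passes from $V$ to $U$.

\begin{lem}\label{le:insert}
Assume that $\dim V_x=1$ for all $x\in X=\supp V$. Let $S\subseteq X$ and $y\in S^c$. Let $\sum_iu_iv_i=0$ be a relation in $\B(V)$ such that all $g_yu_i$ and all $v_i$ lie in $\gen S$. Then $Z=\sum_i(g_yu_i)\,y\,v_i\in K(S)$.
\end{lem}

\begin{proof}
By \eqref{eq:right}, $\partial_zZ=0$ for $z\in S^c\setminus\{y\}$, and $\partial_yZ=g_y\sum_iu_iv_i=0$.
\end{proof}

The next proof follows that of \cite[Theorem~4.1]{BLM}.

\begin{lem}\label{le:free}
Let $C\subseteq K$ be left coideal subalgebras of $\B(V)$. Then $K\cong C\ot K/C^+K$ as $\mathbb{N}_0$-graded vector spaces.
\end{lem}

\begin{proof}
Let $L$ be an $\mathbb{N}_0$-graded complement of $C^+K$ in $K$, and let $\pi:K\to K/C^+K$ be the projection. The multiplication $C\ot L\to K$ is surjective by induction on the degree. For $a\in C$ we have $\Delta(a)\in a\ot1+\B(V)\ot C^+$, and $C^+$ is $G$-graded. Hence $(\id\ot\pi)\Delta(al)=al^{(1)}\ot\pi(l^{(2)})$ for $l\in L$. For homogeneous $l$ this is $a\ot\pi(l)$ plus terms whose second factor has smaller degree. So the multiplication is injective.
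\end{proof}

If $\B(V)$ is finite-dimensional, let $d(W)$ be the top degree of $\gen W$. For the annihilator $W^\perp\subseteq V^*$ we form $\gen{W^\perp}$, $K(W^\perp)$ and $d(W^\perp)$ in $\B(V^*)$.

\begin{prop}\label{pr:top}
Let $\dim V<\infty$. In (2) and (3) assume also that $\dim\B(V)<\infty$.
\begin{enumerate}
\item $H_{\B(V)}=H_{K(W)}H_{\gen{W^\perp}}=H_{\gen W}H_{K(W^\perp)}$. In particular, $K(W)=\gen W$ if and only if $K(W^\perp)=\gen{W^\perp}$.
\item $d(W)+d(W^\perp)\le d(V)$, with equality if and only if $K(W)=\gen W$.
\item Let $W_1\subseteq W_2$, and assume that $\gen{W_1^\perp}(k)$ and $\gen{W_2}(k)$ pair non-trivially. Then $d(W_2)\ge d(W_1)+k$ and $d(W_1^\perp)\ge d(W_2^\perp)+k$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:pair}, $K(W)$ is the orthogonal complement of $W^\perp\B(V^*)$, and $K(W^\perp)$ is that of $W\B(V)$. So (1) follows from Lemma~\ref{le:free}.

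By (1), $K(W)$ has top degree $d(V)-d(W^\perp)$. By Lemma~\ref{le:free}, this is at least $d(W)$, with equality exactly if $K(W)=\gen W$. This proves (2).

In (3), $\gen{W_1^\perp}$ is orthogonal to $W_1\B(V)$. Hence $\gen{W_2}/\gen{W_1}^+\gen{W_2}$ is non-zero in degree $k$, and Lemma~\ref{le:free} gives the first inequality. The second follows by exchanging $V$ and $V^*$.
\end{proof}

\section{Yetter-Drinfeld modules over groups and their supports}\label{se:groups}

\subsection{Degree two}
In degree two, property (P) says that
\begin{equation}\label{eq:deg2}
\im(\id+c)\cap(V\ot W)=(\id+c)(W\ot W)\quad\text{for all }W.
\end{equation}
Note that $\im(\id+c)$ contains the images of $\id-c^2$ and of $\id+c^3$.

\begin{prop}\label{pr:deg2}
Assume (P), and let $x\ne y$ in $\supp V$.
\begin{enumerate}
\item If $xy=yx$, then $c^2=\id$ on $V_x\ot V_y$.
\item If $xy\ne yx$, then $xyx=yxy$, $c^3=-\id$ on $V_x\ot V_y$, and $\dim V_x=\dim V_y=1$.
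\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:deg2} for $W=V_y$, we have $\im(\id+c)\cap(V_x\ot V_y)=0$. This gives (1).

In (2) let $z=x\tri y$ and $z'=z\tri x$, so that $xy=zx=z'z$. Suppose that $z'\ne y$. Then $xy\notin\{y^2,zy,yz,z^2\}$. But for $0\ne u\in V_x\ot V_y$, the element $u-c^2u$ is non-zero, has degree $xy$ and lies in $V\ot(V_y+V_z)$. This contradicts \eqref{eq:deg2}. Hence $z'=y$, that is, $xyx=yxy$.

Now $c^3$ preserves $V_x\ot V_y$, so $\id+c^3$ vanishes there. Thus $v\ot w=-yxw\ot zv$ for all $v\in V_x$ and $w\in V_y$. This forces both spaces to be one-dimensional.
\end{proof}

Join two elements of $\supp V$ by an edge if they do not commute. Let $X_i$ be the connected components of this graph. We call the spaces $V_i=\bigoplus_{x\in X_i}V_x$ the \textbf{components} of $V$. They are Yetter-Drinfeld modules over the group generated by $\supp V$.

\begin{prop}\label{pr:sum}
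$V$ has (P) if and only if all $V_i$ have (P) and $c^2=\id$ on $V_i\ot V_j$ for all $i\ne j$.
\end{prop}

\begin{proof}
Necessity follows from Proposition~\ref{pr:deg2}. Each element of $\B(V)$ involves only finitely many components. So for sufficiency it is enough to treat $V=V'\oplus V''$, where both summands have (P) and $c^2=\id$ on $V'\ot V''$. Write $W=W'\oplus W''$ accordingly.

The multiplication $\B(V')\ot\B(V'')\to\B(V)$ is bijective \cite[Proposition~1.10.12]{book}. For $f\in(V'')^*$, the operator $\partial_f$ acts on the second factor only. Hence $K(W)\subseteq\B(V')\gen{W''}$. In the same way $K(W)\subseteq\B(V'')\gen{W'}$. The latter space equals $\gen{W'}\B(V'')$, since $v'v''=(xv'')v'$ for $v'\in V'_x$ and $v''\in V''$. The intersection of the two spaces is $\gen{W'}\gen{W''}\subseteq\gen W$.
\end{proof}

\subsection{Supports with one element}

\begin{thm}\label{th:one}
Let $V=V_g\neq0$. Then $V$ has (P) if and only if $\dim V=1$, or $g$ acts as $\pm\id$, or $\dim V=2$ and $g$ acts with determinant $1$ and trace different from $-2$.
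\end{thm}

\begin{proof}
Assume (P) and $\dim V\ge2$. Here every subspace is graded, and $c^2=g\ot g$.

Suppose first that $g$ has an eigenvector $z$, with eigenvalue $q$. Then $(\id-c^2)(v\ot z)=(v-qgv)\ot z$, so \eqref{eq:deg2} gives
\begin{equation}\label{eq:eigen}
(1-qg)V\subseteq\fK(1+q)z.
\end{equation}
If $q=-1$, then $g=-\id$. Let $q\ne-1$. If $\dim V=2$, then $g$ has eigenvalues $q$ and $q^{-1}$, so the determinant is $1$ and the trace is not $-2$. If $\dim V\ge3$, there are two independent eigenvectors with eigenvalue $q^{-1}$. Applying \eqref{eq:eigen} to both gives $g=q\,\id$, and then $q=q^{-1}$.

Suppose now that $g$ has no eigenvector, and let $w\ne0$. Modulo $\im(\id+c)$ we have $g^2w\ot w\equiv-gw\ot g^2w\equiv-g^{-1}w\ot w$. By \eqref{eq:deg2},
\[(1+g)(g-1+g^{-1})w=(g^2+g^{-1})w\in\fK(1+g)w.\]
As $1+g$ is injective, $(g+g^{-1})w\in\fK w$. So $U=\fK w+\fK gw$ is an invariant plane on which $g$ has determinant $1$. Its trace there is not $-2$, as there is no eigenvector. If $v\notin U$, then $v\ot w-gv\ot gw$ lies in $V\ot U$ but not in $U\ot U$, contrary to \eqref{eq:deg2}. Thus $V=U$.

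For the converse, the case $\dim V=1$ is trivial. If $g=\pm\id$, choose a complement $W'$ of $W$. As in the proof of Proposition~\ref{pr:sum}, $\B(V)=\B(W)\ot\B(W')$ and $K(W)=\B(W)$.

In the last case we may assume that $\fK$ is algebraically closed. Choose a basis with $gx=qx$ and $gy=q^{-1}y+\kappa x$, where $q\ne-1$. Each operator $(n)_g$ is zero or invertible. For $q\ne1$ this holds because $g$ is diagonalizable and $(n)_q$, $(n)_{q^{-1}}$ vanish together. For $q=1$ it holds because $\chr\fK\ne2$ and $(n)_g=n+\binom n2(g-1)$.

Let $N\le\infty$ be the least $n\ge1$ with $(n)_g=0$. Since $\Delta_{1,n-1}(v^n)=(n)_gv\ot v^{n-1}$, every line in $V$ generates an algebra with Hilbert series $(N)_s$. The same holds in $V^*$. As $\det g=1$, the tensor $(1+g)x\ot y-(1+g)y\ot x$ lies in $\ker(\id+c)$. Therefore
\[(1+q^{-1})yx=(1+q)xy-\kappa x^2,\]
and the monomials $x^iy^j$ with $i,j<N$ span $\B(V)$. For a line $W$, Proposition~\ref{pr:top}(1) now gives $H_{K(W)}\cdot(N)_s\le(N)_s^2$ coefficientwise. Since $H_{K(W)}\ge H_{\gen W}=(N)_s$, we get $K(W)=\gen W$.
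\end{proof}

The non-diagonalizable two-dimensional example is the Jordan plane; see \cite{AAH,CLW} for its Nichols algebra.

\subsection{Slim modules}

\begin{defi}
Following \cite{HS}, we call $V$ \textbf{slim} if all its non-zero homogeneous components are one-dimensional and the conclusions of Proposition~\ref{pr:deg2} hold.
\end{defi}

Let $V$ be slim with support $X$. If $x\ne y$ commute, then $xy\in\fK yx$ in $\B(V)$. Otherwise put $z=x\tri y$ and call $(x,y,z)$ a \textbf{triangle}. Then $y\tri z=x$, $z\tri x=y$, $x\tri y=y^{-1}\tri x$, and
\begin{equation}\label{eq:triangle}
xy=\kappa\,zx+\kappa'\,yz\quad\text{in }\B(V),\text{ for some }\kappa,\kappa'\in\fK^\times.
\end{equation}
If $X$ is finite, then $V^*$ is slim as well.

\begin{lem}\label{le:single}
Let $V$ be slim and $X$ finite. If $|S^c|=1$ or $|S|=1$, then $K(S)=\gen S$.
\end{lem}

\begin{proof}
Let $S^c=\{y\}$ and $g_yy=ty$. Let $N\le\infty$ be the least $n\geq1$ with $(n)_t=0$. By \eqref{eq:triangle}, $yx\in\gen Sy+\gen S$ for $x\in S$. So every element of $\B(V)$ has the form $\sum_{k<N}u_ky^k$ with $u_k\in\gen S$. If $m$ is the largest index with $u_m\ne0$, then $\partial_y^m$ maps this element to $(1)_t\cdots(m)_tu_m\ne0$. Hence $K(S)=\gen S$. The case $|S|=1$ follows by Proposition~\ref{pr:top}(1).
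\end{proof}

\begin{lem}\label{le:split}
Let $V$ be slim and $\dim\B(V)<\infty$. Let $Y\subseteq X$ be a subrack and $S_2\subseteq Y$. Let $S_1\subseteq Y^c$ be stable under conjugation by $Y$. Then $d(S_1\cup S_2)=d(S_1)+d(S_2)$.
\end{lem}

\begin{proof}
By \eqref{eq:triangle}, $\gen{S_1\cup S_2}=\gen{S_1}\gen{S_2}$, which gives one inequality. A non-zero element of top degree in $\gen{S_2}\subseteq\B(\fK Y)$ pairs non-trivially with a word in the $y^*$, $y\in Y$. So Proposition~\ref{pr:top}(3) gives the other.
\end{proof}

Let $\TT_n$ be the rack of transpositions of $\mathbb{S}_n$. Let $\cT$ and $\cB$ be the racks of vertices of a tetrahedron and of faces of a cube. Two-cocycles on these racks correspond to characters of a centralizer in the enveloping group. The characters and the resulting braidings are listed in \cite[Sections~5--7]{HS}. These lists are group-theoretic and hold over any field. In the parameters $t,\lambda$ used there, where $g_xx=tx$, the slim modules are the following.
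\begin{itemize}
\item On $\TT_3$: the constant two-cocycle $t$ with $t^3=-1$.
\item On $\TT_n$, $n\ge4$: the conditions are $\lambda^2=t^2=1$ and $t^3=-1$. They give the constant two-cocycle $-1$ and the two-cocycle $\chi$, where $\chi(\tau,(i\,j))$ is the sign of $\tau(j)-\tau(i)$ for $i<j$.
\item On $\cT$: the conditions are $\lambda^2=t^4$ and $t\lambda=-1$. They give exactly one module $\cT(t)$ for each $t$ with $t^6=1$.
\item On $\cB$: the conditions are $\lambda^4=t^2\lambda^2=1$ and $t^3\lambda=-1$. They give exactly one module $\cB(t)$ for each $t$ with $t^4=1$.
\end{itemize}

We use the following Hilbert series; see \cite[Table~1]{GHV} and \cite[Table~4]{HLV}.
\[\begin{array}{l|c|l|c}
V&\chr\fK&H_{\B(V)}&d(V)\\\hline
(\TT_3,-1)&0&(2)_s^2(3)_s&4\\
(\TT_4,-1)\text{ and }\cB(-1)&0&(2)_s^2(3)_s^2(4)_s^2&12\\
(\TT_5,-1)&0&(4)_s^4(5)_s^2(6)_s^4&40\\
\cT(t),\ t^2+t+1=0&0&(6)_s^4(2)_{s^2}^2&24\\
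\cT(1)&2&(2)_s^2(3)_s^2&6
\end{array}\]
The braidings in the first four rows are defined over $\mathbb{Z}$ or $\mathbb{Z}[t]$, and the rank of $S_n$ cannot grow under reduction modulo a prime. So in these rows the last entry is an upper bound for $d(V)$ over every field.

For all modules in the table, $V^*\cong V$ by a map which sends basis vectors to multiples of basis vectors. For $\TT_n$ take $x^*\mapsto x$. For $\cT$ and $\cB$, a reflection of the polyhedron identifies the opposite rack with the rack itself, and $V^*$ is slim with the same $t$. Moreover, every subset of $\cT$ or $\cB$ is conjugate to its mirror image. Hence $d(S^\perp)=d(S^c)$. Put $\sigma(S)=d(S)+d(S^c)$. Proposition~\ref{pr:top}(2) becomes
\begin{equation}\label{eq:crit}
K(S)=\gen S\quad\Longleftrightarrow\quad\sigma(S)\ge d(X).
\end{equation}
Let $T\subseteq S$. Suppose that a word of length $k$ in $S$ is sent to a non-zero scalar by $k$ operators $D_y$ with $y\in T^c$. Then Proposition~\ref{pr:top}(3) gives
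\begin{equation}\label{eq:step}
d(S)\ge d(T)+k,\qquad d(T^c)\ge d(S^c)+k.
\end{equation}
This applies whenever the labels of the word are pairwise distinct and lie in $T^c$, since one can then delete the letters from right to left.

\section{Extensions in degrees three and four}\label{se:ext}

In this section $V$ is slim with support $X$.

\begin{prop}\label{pr:deg3}
Let $(x,y,z)$ be a triangle, and let $w\in X$ commute with none of $x,y,z$. If $V$ has (P), then $w=y\tri x$ and $y^3\tri x=x$. Moreover, if $\chr\fK\ne2$, then $\cT$ with a constant two-cocycle $t$, $t^3=-1$, does not have (P).
\end{prop}

\begin{proof}
Let $S=\{x,y,w\tri y,w\tri z\}$. Then $w\notin S$. By \eqref{eq:triangle} and Lemma~\ref{le:insert},
\[Z=wxy-\kappa\,(g_wz)\,wx-\kappa'(g_wy)(g_wz)\,w\in K(S).\]
Let $\varphi=D_yD_xD_w$. A word can contribute to $\varphi$ only if it arises from $xy$ or $yz$ by inserting a letter with label $w$.

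No word in $S$ does so. Indeed, $z\notin S$, because $z=w\tri y$ would imply $w=x$. The letters which can be inserted into $xy$ are $w$, $w\tri x$ and $(xy)^{-1}\tri w$. We have $w\tri x\notin S$, because $w\tri x=y$ would imply $w=z$. Finally, conjugation by $xy=yz$ maps $S$ to $\{y,z,x\tri w,y\tri w\}$, which does not contain $w$. Thus $\varphi(\gen S(3))=0$.

The first word of $Z$ contributes $1$ to $\varphi(Z)$. The second contributes $0$, since no contributing word has $w$ in the middle. The third can contribute only if $w\tri y=x$ and $w\tri z=y$. So (P) forces these two equations. They give $w=y\tri x$ and $w=z\tri y=y^{-2}\tri x$, as claimed.

For $\cT$ with constant two-cocycle $t$, take $w=y\tri x$. Then $\kappa'=-t^2$, the third term of $Z$ is $t^4xyw$, and $\varphi(Z)=1+t^6=2$.
\end{proof}

Each of the racks $\TT_4$ and $\cB$ consists of three pairs $\{x,\bar x\}$ of commuting elements. Conjugation by $x$ interchanges the two other pairs.

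\begin{prop}\label{pr:deg4}
Let $Y\subseteq X$ be a subrack isomorphic to $\TT_4$ or $\cB$. Assume that some $w\in X\setminus Y$ commutes with both elements of one pair and with no other element of $Y$. Then $V$ does not have (P).
\end{prop}

\begin{proof}
Let $y$ belong to this pair, and let $z$ belong to another pair. Define $x$ by $\bar x=y\tri z$, and put $y'=x\tri z\in\{y,\bar y\}$. Apply \eqref{eq:triangle} to $yz$ and then to $xz$, and use $x\bar x\in\fK\bar xx$. This gives a relation
\[xyz=\kappa_1\,\bar xxy+\kappa_2\,y'\bar xx+\kappa_3\,zy'\bar x.\]
Let $S=\{x,y,y',z,w\tri z,w\tri\bar x\}$. The last two elements are not in $Y$, since $w=u\tri(w\tri u)$ whenever $u$ does not commute with $w$. By Lemma~\ref{le:insert},
\[Z=wxyz-\kappa_1(g_w\bar x)\,wxy-\kappa_2\,g_w(y'\bar x)\,wx-\kappa_3\,g_w(zy'\bar x)\,w\in K(S).\]

Let $\varphi=D_zD_yD_xD_w$. A contributing word arises from $yz$ or $z\bar x$ by inserting first a letter with label $x$, which lies in $Y$, and then a letter with label $w$, which does not. The last three words of $Z$ have at least two letters outside $Y$. Hence $\varphi(Z)=\varphi(wxyz)=1$.

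Suppose that a word in $S$ contributes. As $\bar x\notin S$, it arises from $yz$. The first inserted letter is $x$ or $y^{-1}\tri x=(yz)^{-1}\tri x=\bar z$, and $\bar z\notin S$. So the word arises from $xyz$ by inserting one of
\[w,\qquad x^{-1}\tri w=w\tri x,\qquad(xy)^{-1}\tri w=w\tri\bar z,\qquad(xyz)^{-1}\tri w=(\bar zz)^{-1}\tri w.\]
This letter must be $w\tri z$ or $w\tri\bar x$. The first three are neither. The fourth commutes with $y$, whereas $w\tri z$ and $w\tri\bar x$ do not. Hence $\varphi(\gen S(4))=0$ and $Z\notin\gen S$.
\end{proof}

\section{Racks of transpositions}\label{se:transp}

By Lemma~\ref{le:single}, every slim module on $\TT_3$ has (P).

For $n\ge4$, the two-cocycles $-1$ and $\chi$ differ by a twist with a group two-cocycle $\phi$ on $\mathbb{S}_n$ taking values in $\{\pm1\}$ \cite[Theorem~3.8 and its proof]{Ve}. Over any field, multiplying each word $x_1\cdots x_k$ by $\prod_i\phi(x_1\cdots x_{i-1},x_i)$ intertwines the two braid group actions. This identifies the spaces $\gen S$ for the two two-cocycles, and likewise the spaces $K(S)$.

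So we only consider the constant two-cocycle $-1$, realized over $\mathbb{S}_n$. Then $x^2=0$, commuting letters anticommute, and $xy+zx+yz=0$ for each triangle. Consequently $xyx=yxy$ for each triangle. We write $ij$ for $(i\,j)$ and view subsets of $\TT_n$ as graphs.

\subsection{The racks $\TT_4$ and $\TT_5$}

\begin{thm}\label{th:T45}
Over every field, the slim modules on $\TT_4$ and $\TT_5$ have (P).
\end{thm}

\begin{proof}
We verify \eqref{eq:crit}, first for $n=4$ and then for $n=5$.

Let $I$ be a proper set of vertices such that each vertex outside $I$ is joined in $S$ to all of $I$ or to none of it. Apply Lemma~\ref{le:split} to $S$ and to $S^c$, with $Y$ the set of transpositions of $I$. Since (P) holds for $Y$, we see that $\sigma(S)$ does not depend on the edges of $S$ inside $I$. A similar reduction is used in \cite[Section~4]{BLM}. It follows that $\sigma(S)=\sigma(\emptyset)=d(X)$ if $S$ or $S^c$ is disconnected.

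A reduced word of the longest element of $\mathbb{S}_n$ has distinct labels. So the path $P=\{12,23,\dots,(n-1\ n)\}$ satisfies $d(P)\ge\binom n2$. For $n=4$ the only remaining graph is $P$. It is isomorphic to its complement, and hence $\sigma(P)\ge12$.

Let $n=5$. Up to isomorphism and complement, the remaining graphs are
\[P,\qquad C=P\cup\{15\},\qquad F=\{13,23,34,45\},\qquad F'=F\cup\{12\},\qquad L=F\cup\{14\}.\]
The graphs $C$ and $L$ are isomorphic to their complements. With $I=\{1,2\}$ we get $d(F')=d(F)+1$ and $\sigma(F')=\sigma(F)$. We apply \eqref{eq:step} three times.

(i) The word $(13)(34)(45)(23)(34)(13)$ in $F'$ has the labels $13$, $14$, $15$, $24$, $25$, $35$. They are distinct and lie outside $P\subseteq F'$. So $d(F')\ge16$ and $d(F)\ge15$.

(ii) The word $(14)(45)(34)(23)(13)$ in $L$ has the labels $14$, $15$, $35$, $25$, $24$. They are distinct and lie outside $F$. So $d(L)\ge20$ and $d(F^c)\ge d(L^c)+5\ge25$.

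(iii) Put $s_0=15$ and $s_i=(i\ i+1)$. The word $u=s_0s_1s_4s_2s_0s_3s_2s_4s_1s_0$ in $C$ has the labels
\[y_1,\dots,y_{10}=15,\ 25,\ 14,\ 35,\ 24,\ 15,\ 13,\ 25,\ 14,\ 15,\]
all outside $P$. The right ideal $J=P\,\B(V)$ is stable under $D_y$ for $y\notin P$. Let $u_k$ be the initial subword of $u$ of length $k$. We claim that $D_{y_k}u_k\equiv\pm u_{k-1}$ modulo $J$.

Additional terms occur only for $k=6,8,9,10$, by deleting the first, second, third or sixth letter. The first three of these deletions give words beginning with
\[s_1,\qquad s_0s_4s_2=s_2s_0s_4,\qquad s_0s_1s_2s_0=-s_1s_0s_1s_2,\]
which lie in $J$. The fourth gives a word containing $s_2s_0s_2=0$. This proves the claim, and so $D_{y_1}\cdots D_{y_{10}}u=\pm1$. Hence $d(C)\ge20$ and $d(P^c)\ge d(C^c)+10\ge30$.

Altogether $\sigma\ge40\geq d(X)$ for all five graphs.
\end{proof}

\subsection{The rack $\TT_6$}
The graph in the next theorem goes back to \cite{BLM}. In characteristic $0$ the existence of an extension was found by computer in \cite[Theorem~5.13]{HS}.

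\begin{thm}\label{th:T6}
Let $S=\{12,23,24,25,35,45,56\}\subseteq\TT_6$. Over every field, $K(S)(7)\ne\gen S(7)$.
\end{thm}

\begin{proof}
\emph{Step 1: a relation.} For $i\in\{1,3,4\}$ let $a_i=(i\,2)$ and $b_i=(i\,5)$. Put $e=(2\,5)$, $\alpha=a_3a_4a_3$, $\beta=b_3b_4b_3$ and $T=a_1eb_1$. We claim that
\begin{equation}\label{eq:R}
\begin{aligned}
0={}&a_1\alpha eb_1+a_1\alpha a_1e+a_1e\beta b_1+eb_1\beta b_1+ea_1\alpha a_1+b_1\beta b_1e\\
&+\alpha T+a_3a_4Tb_3+a_4a_3Tb_4+a_4Tb_3b_4+a_3Tb_4b_3+T\beta.
\end{aligned}
\end{equation}
We have $a_ib_j=-b_ja_i$ for $i\ne j$, and
\[m_i:=a_ie+eb_i=-b_ia_i,\qquad n_i:=ea_i+b_ie=-a_ib_i.\]
Hence $T=m_1b_1=b_1n_1=b_1ea_1$. For $E=e\alpha+\beta e$ we obtain
\begin{align*}
E&=n_3a_4a_3-b_3n_4a_3+b_3b_4n_3=a_3a_4b_3a_3+a_4b_3a_3b_4+b_3a_3b_4b_3\\
&=-(a_3a_4m_3+a_4m_3b_4+m_3b_4b_3)\\
&=-(\alpha e+a_3a_4eb_3+a_4a_3eb_4+a_4eb_3b_4+a_3eb_4b_3+e\beta).
\end{align*}
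In the second line of \eqref{eq:R}, write $T=b_1ea_1$, and move $b_1$ to the left and $a_1$ to the right. Each word changes sign three times, so this line equals $b_1Ea_1$. The first line equals
\[(a_1\alpha m_1+n_1\alpha a_1)+(m_1\beta b_1+b_1\beta n_1)-b_1Ea_1.\]
Both brackets vanish, because $b_1\alpha=-\alpha b_1$ and $a_1\beta=-\beta a_1$. This proves \eqref{eq:R}.

\emph{Step 2: the element.} In each word of \eqref{eq:R}, all letters $a_1$ precede all letters $b_1$. Write the word as $uv$, where $v$ begins with the first $b_1$, or is empty if there is none. Let $y=(1\,6)$. Then $u$ and $g_yv$ lie in $\gen S$. Apply Lemma~\ref{le:insert} to the image of \eqref{eq:R} under $g_y$. It shows that
\[Z=\sum u\,y\,(g_yv)\in K(S),\]
where the sum runs over the twelve words. The $\mathbb{S}_6$-degree of $Z$ is $\pi=(1\,6)(2\,5)(3\,4)$.

In each word of $Z$, the only label which involves $6$ is the label $(u(1)\ 6)$ of $y$. We have $u(1)=4$ only for $u=a_3a_4a_1e$ and $u=a_4a_1e$. Therefore
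\[D_{46}Z=\pm a_3a_4a_1e(56)b_3\pm a_4a_1e(56)b_3b_4.\]
The two words have the labels $23,34,14,15,16,26$ and $24,14,15,16,36,23$. So $D_{36}D_{46}Z=\pm a_4a_1e(56)b_4$. This word has the distinct labels $24,14,15,16,26$, and is therefore non-zero. Thus $Z\ne0$.

\emph{Step 3: no word of length $7$ in $S$ has product $\pi$.} Suppose there is one, and follow each point through the successive transpositions. This gives six trails, and each letter is used by exactly two of them.

The points $1$ and $6$ are interchanged. If $12$ and $56$ each occurred only once, each would have to precede the other. So at least three letters lie in $\{12,56\}$. For the same reason at least three letters involve $3$ or $4$. Hence $e$ occurs at most once.

The four trails starting at $1,2,5,6$ must cross between $\{1,2\}$ and $\{5,6\}$. Each of them which does not use $e$ passes through $3$ or $4$, and so uses two letters involving $3$ or $4$. The trails starting at $3$ and $4$ also use two such letters each. If $e$ occurs, there are thus at least four such letters, and the length is at least $3+4+1$. If it does not, there are at least six, and the length is at least $3+6$. Both are impossible. Hence $Z\notin\gen S$.
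\end{proof}

\section{The tetrahedron rack}\label{se:tetra}

\begin{thm}\label{th:tetra}
The module $\cT(t)$ has (P) if $t^2+t+1=0$, and also if $t=1$ and $\chr\fK=2$. It does not have (P) if $t^3\ne1$.
\end{thm}

\begin{proof}
If $t^3\ne1$, then $t^3=-1$ and $\chr\fK\ne2$. The constant two-cocycle $t$ is then slim, so it defines $\cT(t)$, and Proposition~\ref{pr:deg3} applies.

In the other cases, by Lemma~\ref{le:single} we only need to consider subsets with two elements. These are all conjugate. By \eqref{eq:crit} it suffices to show that $2d(\{a,b\})\ge d(X)$ for one such subset. For $t=1$ in characteristic $2$, the word $aba$ has distinct labels, so $d(\{a,b\})\ge3$ as required.

Let $t^2+t+1=0$. We must show that $d(\{a,b\})\ge12$. Let $V$ be spanned by symbols $[v]$, $0\ne v\in\mathbb{F}_3^2$, subject to $[-v]=-[v]$, with braiding
\[c([v]\ot[w])=t\,[w+\det(v,w)v]\ot[v].\]
This is a slim module on $\cT$, and hence it is $\cT(t)$. Use the basis $a=[e_1]$, $b=[e_2]$, $p=[e_1+e_2]$, $m=[e_1-e_2]$. In \eqref{eq:left}, the first factor of the $i$-th term is $t^{i-1}$ times a signed label. The signed labels which we need are as follows.
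\[\begin{array}{l|l}
aaba&a,a,-m,-p\\
abab&a,p,-b,a\\
babb&b,m,a,a\\
u=baabbaabba&b,m,m,-p,-p,b,b,-m,-m,-p\\
u'=baabaabba&b,m,m,-p,-a,-a,-b,-b,-p\\
babaabba&b,m,a,-b,-b,p,p,a\\
bbaabba&b,b,p,p,-a,-a,b
\end{array}\]
We have $a^3=b^3=0$, and $a^2\ne0$ since $1+t=-t^2$. The first three rows show that $aaba+t^2abab+t\,babb$ is killed by $D_a$, $D_b$, $D_p$ and $D_m$. So it is zero, and $babb$ lies in $J=a\B(V)$.

We calculate modulo $J$, which is stable under $D_b$, $D_p$ and $D_m$. Put $u''=baabbaabb$ and $w=baabb$. Then $D_pu=t^2u'-u''$, and
\begin{align*}
D_mu''&\equiv baabbaab,&D_m^2u''&\equiv-t\,baabbaa,\\
D_bD_m^2u''&\equiv t^2\,baabba,&D_b^2D_m^2u''&\equiv t\,w,\\
D_mu'&=-babaabba,&D_m^2u'&=-t\,bbaabba,\\
D_bD_m^2u'&=baabba-t\,bbaabb,&D_b^2D_m^2u'&\equiv(t^2+1)w=-t\,w.
\end{align*}
Hence $D_b^2D_m^2D_pu\equiv-(1+t)w=t^2w$. Finally, $D_bD_m^2D_p^2w=t^8(1+t)^2\ne0$. Now \eqref{eq:step} with $T=\{a\}$ gives $d(\{a,b\})\ge2+10$.
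\end{proof}

\section{The cube rack}\label{se:cube}

\begin{thm}\label{th:cube}
Over every field, $\cB(-1)$ has (P).
\end{thm}

\begin{proof}
Name the faces $a,\dots,f$ as in \cite[Section~7]{HS}. The face $f$ is opposite to $a$, and conjugation by $a$ is the cycle $(b\,c\,d\,e)$. The subsets with at most three elements are conjugate to one of
\[\emptyset,\quad\{a\},\quad\{a,f\},\quad\{a,b\},\quad\{a,b,c\},\quad\{a,b,f\}.\]
The last two are conjugate to their complements. Lemma~\ref{le:single} covers $\{a\}$. Lemma~\ref{le:split} with $Y=\{a,f\}$ gives $\sigma(\{a,f\})=d(X)$.

The words $aba$, $cba$ and $fba$ have the labels $a,c,b$, then $c,f,e$, and then $f,e,d$. By \eqref{eq:step},
\[d(\{a,b\})\ge3,\qquad d(\{a,b,c\})\ge6,\qquad d(\{a,b,f\})\ge6,\]
and $d(\{a,b\}^c)\ge d(\{a,b,c\}^c)+3\ge9$. So $\sigma\ge12\ge d(X)$ in the remaining three cases, and \eqref{eq:crit} applies.
\end{proof}

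\section{Connected racks and the classification}\label{se:main}

\begin{prop}\label{pr:racks}
Assume that $V$ has (P) and only one component, and that $X=\supp V$ has more than one element. Then $V$ is slim, and $X$ is one of $\TT_3$, $\TT_4$, $\TT_5$, $\cT$, $\cB$.
\end{prop}

\begin{proof}
The module $V$ is slim by Proposition~\ref{pr:deg2}. We use two facts repeatedly. The elements commuting with a given $w$ are closed under $\tri$. If $Y$ is a proper subrack, then by connectedness some $w\in X\setminus Y$ does not commute with all of $Y$.

\emph{Step 1: non-commuting elements $x,y$ generate $\TT_3$, $\cT$ or $\cB$.} Put $x_k=y^k\tri x$. Suppose that $x_2\ne x$ and $x_3\ne x$. The element $x_1$ commutes with neither $x$ nor $y$. By Proposition~\ref{pr:deg3} it commutes with $x\tri y=x_{-1}$. The braid relation implies that $y^2xy^2$ commutes with $x$, that is, $x_0\tri x_2=x_{-2}$. Hence $x_1=x_{-1}\tri x_1=x_{-3}$.

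So the least $N\ge1$ with $x_N=x$ is $2$, $3$ or $4$. Modulo its centre, the group generated by $x$ and $y$ is a quotient of
\[\langle x,y\mid xyx=yxy,\ (xy)^3=y^N=1\rangle,\]
which is $\mathbb{S}_3$, $\mathbb{A}_4$ or $\mathbb{S}_4$. The subrack generated by $x$ and $y$ is therefore an equivariant quotient of $\TT_3$, $\cT$ or $\cB$. Its size divides $3$, $4$ or $6$, respectively, and is at least $N+1$. So the quotient map is bijective.

\emph{Step 2: if $X$ contains $\cT$ or $\cB$, then it equals this subrack.} Otherwise call the subrack $Y$, and choose $w\notin Y$ not commuting with all of $Y$. Any two non-commuting elements generate $Y$. So $w$ commutes with at most one element of $\cT$, or with at most one opposite pair of $\cB$. By Proposition~\ref{pr:deg3}, $w$ commutes with an element of each triangle of $Y$. For $\cT$ this is impossible. For $\cB$ it forces $w$ to commute with exactly one opposite pair, contrary to Proposition~\ref{pr:deg4}.

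\emph{Step 3.} In the remaining case any two non-commuting elements generate $\TT_3$, so all elements of $X$ act on $X$ as involutions. Let $Y\cong\TT_n$, $n\ge3$, be a proper subrack, and choose $w\notin Y$ not commuting with all of $Y$. Write $i\sim j$ if $i=j$ or $w$ commutes with $(i\,j)$. This is an equivalence relation with at least two classes. By Proposition~\ref{pr:deg3} it has exactly two. By Proposition~\ref{pr:deg4} one of them is a singleton, say $\{n\}$.

The actions of $(1\,2),\dots,(n-1\ n),w$ on $X$ then satisfy the Coxeter relations of $\mathbb{S}_{n+1}$, and $\mathbb{S}_{n-1}\times\mathbb{S}_2$ fixes $w$. So the orbit of $w$ is a subrack which is an equivariant quotient of $\TT_{n+1}$. It properly contains $Y$. Its size divides $\binom{n+1}2$ and exceeds $\binom n2\ge\frac12\binom{n+1}2$, so it is $\TT_{n+1}$.

Starting from $\TT_3$, we find that $X$ is $\TT_3$, $\TT_4$ or $\TT_5$, or contains $\TT_6$. The last case is excluded by Theorem~\ref{th:T6}.
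\end{proof}

We call the following modules \textbf{exceptional}: $\cT(1)$ if $\chr\fK\notin\{2,3\}$, and $\cB(t)$ with $t\ne-1$. There are at most four of them, and none in characteristic $2$.

\begin{lem}\label{le:exc}
There is a finite set $\Pi$ of odd primes such that no exceptional module has (P) if $\chr\fK\notin\Pi$.
\end{lem}

\begin{proof}
By \cite[Theorems~6.6(3) and 7.6(2),(3)]{HS}, in characteristic $0$ each exceptional module has a subset $S$ with $K(S)(n)\ne\gen S(n)$. Here $n=11$ for $t=1$, and $n=7$ for $t^2=-1$.

The braidings are defined over $\mathbb{Z}[\sqrt{-1}]$. Let $\mathrm{pr}:V\to V/\fK S$ be the projection. Then
\[\dim\gen S(n)=\operatorname{rk}\big(S_n|(\fK S)^{\ot n}\big),\qquad
\dim K(S)(n)=\operatorname{rk}S_n-\operatorname{rk}\big((\id\ot\mathrm{pr})S_n\big).\]
These finitely many ranks are unchanged modulo all but finitely many primes.
\end{proof}

\begin{thm}\label{thm:main}
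Let $\fK$ be a field, $G$ a group, and $V$ a Yetter-Drinfeld module over $\fK G$ of arbitrary dimension, with components $V_i$. Assume that $\chr\fK\notin\Pi$; this includes $\chr\fK=0$ and $\chr\fK=2$. Then all left coideal subalgebras of $\B(V)$ in the category of $\mathbb{N}_0$-graded $\fK G$-comodules are generated in degree one if and only if $c^2=\id$ on $V_i\ot V_j$ for all $i\ne j$ and each $V_i$ is one of the following.
\begin{enumerate}
\item A space $V_g$ of dimension one, or of any dimension with $g$ acting as $\pm\id$.
\item A space $V_g$ of dimension two on which $g$ has determinant $1$ and trace different from $-2$.
\item $\fK\TT_3$ with a constant two-cocycle $t$, where $t^3=-1$.
\item $\fK\TT_4$ or $\fK\TT_5$ with the two-cocycle $-1$ or $\chi$.
\item $\cT(t)$, where $t^2+t+1=0$.
\item $\cT(1)$, where $\chr\fK=2$.
\item $\cB(-1)$.
\end{enumerate}
If $\chr\fK\in\Pi$, these conditions are still sufficient, and they become necessary once the exceptional modules are added to the list.
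\end{thm}

\begin{proof}
By Proposition~\ref{pr:sum} we may assume that $V$ has one component. If the support has one element, apply Theorem~\ref{th:one}. The modules in (3)--(7) have (P) by Lemma~\ref{le:single} and Theorems~\ref{th:T45}, \ref{th:tetra} and \ref{th:cube}.

Conversely, let $V$ have (P) and a support with more than one element. By Proposition~\ref{pr:racks}, it is one of the slim modules on $\TT_3$, $\TT_4$, $\TT_5$, $\cT$ or $\cB$ listed in Section~\ref{se:groups}. For $V=\cT(t)$, Theorem~\ref{th:tetra} gives $t^3=1$. Hence $V$ occurs in (3)--(7) or is exceptional. For $\chr\fK\notin\Pi$, Lemma~\ref{le:exc} excludes the exceptional modules.
\end{proof}

\begin{rema}
Failure of (P) in characteristic $0$ need not persist modulo a prime. The module $\cT(1)$ does not have (P) in characteristic $0$, but it occurs in (6) in characteristic $2$ and in (5) in characteristic $3$. Likewise, all $\cB(t)$ reduce to (7) in characteristic $2$. So the excluded primes in Lemma~\ref{le:exc} require a separate argument. We do not know whether $\Pi$ can be taken to be empty.
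\end{rema}

\end{document}
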